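# Covering for two-variable first-order logic with group predicates, and the limits of mixed polynomial closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Left, right, mixed and unambiguous polynomial closure are four operators on classes of regular languages. All four preserve the decidability of membership. For covering, which generalizes separation, the known generic results require a finite base class. We prove such results for the infinite bases built from an arbitrary class $\mathcal G$ of group languages. We also show that some hypothesis is necessary: there is a class with decidable covering that each of the four operators turns into a class with undecidable separation.

We apply the positive results to two-variable first-order logic equipped with the prefix predicates of $\mathcal G$. Covering is decidable for the full logic and for all levels of its quantifier alternation hierarchy, with and without successor, if and only if *membership* is decidable for the first level without successor. This holds in particular when $\mathcal G$ has decidable separation, which answers a question of Place.

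## 1. Introduction

A class $\mathcal C$ of regular languages is commonly investigated through three decision problems. *Membership* asks whether a regular language belongs to $\mathcal C$. *Separation* asks whether some language of $\mathcal C$ contains a first regular language and avoids a second one. *Covering* [PZ18] extends separation to finitely many inputs. Since many classes are obtained from simpler ones by operators, one wants to know which operators preserve the decidability of these problems.

We consider left, right, mixed and unambiguous polynomial closure ($LPol$, $RPol$, $MPol$, $UPol$). Place [P22], who introduced $MPol$, proved that the first three preserve the decidability of membership for all prevarieties. The same holds for $UPol$ [PZ23]. The results on covering are narrower. The first three operators preserve its decidability for the prevarieties lying between a *finite* prevariety $\mathcal C$ and $UPol(\mathcal C)$ [P22], and $UPol(\mathcal C)$-covering is decidable when $\mathcal C$ is finite [PZ23].

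This restriction matters in logic. A prevariety $\mathcal G$ of group languages defines a set $\mathbb P_{\mathcal G}$ of prefix predicates, the modular predicates being the best-known example. By [P22], $MPol$ maps each level $\mathcal B\Sigma^2_n(<,\mathbb P_{\mathcal G})$ of the alternation hierarchy of two-variable logic $\mathrm{FO}^2$ to the next one. Hence all levels have decidable membership when $\mathcal G$ has decidable separation. Under this hypothesis, covering is known to be decidable for level one [PZ19] (see [PZ26] for a recent account).

For all levels and for the full logic, covering is known to be decidable with the order alone [P22, HK22, PZ18]. Transfer theorems extend this to the signatures $(<,+1)$ and $(<,+1,MOD)$ [PZ20, PRW19]. For arbitrary $\mathcal G$, the question is left open for the levels in [P22] and for the full logic in [PZ23]. The closest algebraic result that we know of is the computation of the pointlike sets of $\mathbf{ER}=\mathbf R*\mathbf G$ [HH22], which concerns $LPol$ and the class of all group languages.

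We prove three results. Here $BPol(\mathcal G)$ is the Boolean polynomial closure of $\mathcal G$.

1. For every group prevariety $\mathcal G$, the operators $LPol$, $RPol$ and $MPol$ preserve the decidability of covering between $BPol(\mathcal G)$ and $UPol(BPol(\mathcal G))$. For each of these two bounding classes, covering is decidable as soon as membership is (Theorems 4.1, 5.1 and 6.1).
2. Covering is decidable for $\mathrm{FO}^2$ and all its levels, over both $(<,\mathbb P_{\mathcal G})$ and $(<,+1,\mathbb P_{\mathcal G})$, exactly when $BPol(\mathcal G)$ has decidable membership (Theorem 7.2). This answers both open questions, under a necessary and sufficient hypothesis.
3. None of the four operators preserves the decidability of covering for all prevarieties (Theorem 8.1).

The positive results rest on one principle: for a given input, a single computable finite group can replace $\mathcal G$. We represent the relevant parts of Cayley graphs by automata whose size does not depend on the group, and then use characterizations for finite bases. The monoids that we use are graph expansions in the style of Margolis and Meakin [MM89]. Our "templates" are a strongly connected form of the extendible inverse automata of [MSW01, Ste01]. The treatment of the successor adapts [Str85, PZ20]. Hiding a halting time in a large prime, as in Section 8, is in the spirit of [AS03].

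Section 2 fixes terminology and Section 3 develops the framework. Sections 4, 5 and 6 treat the operators. Section 7 is devoted to logic and Section 8 to undecidability.

## 2. Preliminaries

### 2.1. Classes and decision problems

Let $A$ be a finite alphabet. A *prevariety* is a Boolean algebra of regular languages closed under quotients. A *$\mathcal C$-morphism* is a morphism from $A^*$ onto a finite monoid that recognizes only languages of $\mathcal C$. Finitely many languages of a prevariety $\mathcal C$ are always recognized by one $\mathcal C$-morphism, and their syntactic morphisms are $\mathcal C$-morphisms.

A *group prevariety* contains only languages recognized by finite groups; its morphisms map onto groups. A morphism *refines* another one if the latter factors through it. We use idempotent powers $s^\omega$ and the Green relations $\mathcal R,\mathcal L,\mathcal J$ as usual.

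A finite set $\{L_1,\dots,L_k\}$ is *$\mathcal C$-coverable* if $A^*$ is a finite union of languages of $\mathcal C$, each disjoint from some $L_j$. For Boolean algebras, deciding this is equivalent to the usual covering problem [PZ18], and the case $k=2$ is separation. The set is *not* coverable exactly when, for any finitely many languages of $\mathcal C$, there are words $w_j\in L_j$ that none of these languages distinguishes.

Our automata have no initial or final states. We write $|X|$ for the number of states of $X$, and $L_X(x,y)$ for the set of labels of paths from $x$ to $y$.

### 2.2. Operators

Consider a marked product $K_0a_1K_1\cdots a_nK_n$ with $a_i\in A$. Let $L_i$ and $R_i$ be its parts to the left and to the right of $a_i$. The product is:

- *left deterministic* if $L_i\cap L_ia_iA^*=\emptyset$ for all $i$;
- *right deterministic* if $R_i\cap A^*a_iR_i=\emptyset$ for all $i$;
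- *mixed deterministic* if each $i$ satisfies one of these two conditions;
- *unambiguous* if each of its words has a unique decomposition.

The classes $LPol(\mathcal C)$, $RPol(\mathcal C)$, $MPol(\mathcal C)$ and $UPol(\mathcal C)$ consist of the finite disjoint unions of products of the respective kind with all $K_i\in\mathcal C$. The class $BPol(\mathcal C)$ is the Boolean algebra generated by all marked products over $\mathcal C$.

These operators are monotone and commute with directed unions. By [P22, PZ23], they map prevarieties to prevarieties, $UPol$ is idempotent, and $LPol(\mathcal C)\cup RPol(\mathcal C)\subseteq MPol(\mathcal C)\subseteq UPol(\mathcal C)$. Moreover [PZ23], if $\alpha$ is a $UPol(\mathcal C)$-morphism and no language of $\mathcal C$ recognized by $\alpha$ distinguishes $u$ from $v$, then

$$\alpha(u)^{\omega+1}=\alpha(u)^\omega\alpha(v)\alpha(u)^\omega. \tag{1}$$

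### 2.3. Rating maps

A *rating map* is a semiring morphism $\rho:2^{A^*}\to R$ into a finite idempotent semiring such that $\rho(K)=\sum_{w\in K}\rho(w)$. These are the nice multiplicative rating maps of [P22]. We order $R$ by $r\le s\iff r+s=s$. A monoid morphism $\alpha:A^*\to M$ gives the rating map $K\mapsto\alpha(K)\in2^M$.

The *imprint* of a finite cover is the set of all $r\le\rho(K)$ with $K$ in the cover. Among the finite covers of $L$ by languages of a prevariety $\mathcal C$, the *optimal* ones have a least imprint, denoted $\mathcal I_{\mathcal C}[L,\rho]$. Let $\mathcal I_{\mathcal C}[\rho]=\mathcal I_{\mathcal C}[A^*,\rho]$. For a morphism $\eta:A^*\to N$, let

$$\mathcal P_{\mathcal C}[\eta,\rho]=\{(s,r)\in N\times R\mid r\in\mathcal I_{\mathcal C}[\eta^{-1}(s),\rho]\}.$$

A subset of $N\times R$ is *saturated* if it contains all pairs $(\eta(w),\rho(w))$, is closed under multiplication, and is downward closed in the second component. We write $\mathrm{pr}$ for the projection on $R$. We use the following facts from [PZ18] and [P22, Section 8].

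- $\mathcal C$-covering is decidable if and only if $\mathcal I_{\mathcal C}[\rho]$ is computable from $\rho$. In that case $\mathcal P_{\mathcal C}[\eta,\rho]$ is computable.
- $\mathcal P_{\mathcal C}[\eta,\rho]$ is saturated, and its projection on $R$ is $\mathcal I_{\mathcal C}[\rho]$.

Two more facts follow from the definitions. First, $\mathcal I_{\mathcal C}[L\cup L',\rho]=\mathcal I_{\mathcal C}[L,\rho]\cup\mathcal I_{\mathcal C}[L',\rho]$. Second, imprints decrease as the class grows, and the imprint of a directed union of prevarieties is attained by one of them.

## 3. Framework

We fix a group prevariety $\mathcal G$ and a rating map $\rho:2^{A^*}\to R$. The letter $\gamma$ denotes a $\mathcal G$-morphism $A^*\to G$.

### 3.1. Cayley graphs

The Cayley graph of $\gamma$ has vertex set $G$ and edges $(g,a)$ from $g$ to $g\gamma(a)$. The group acts on it by left translation. For a word $w$, let $\tau(w)$ be the sequence of edges on the path from $1$ labeled by $w$, and let $c(w)$ be the subgraph that this path traces.

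The map $\eta(w)=(c(w),\gamma(w))$ is a morphism onto a finite monoid $N$, with product $(\Gamma,g)(\Delta,h)=(\Gamma\cup g\Delta,gh)$. We write $s=(c(s),\bar s)$ for $s\in N$. Let $\mathrm{AT}_\gamma$ be the finite prevariety of languages recognized by $\eta$, and let $\mathrm{AT}_{\mathcal G}=\bigcup_\gamma\mathrm{AT}_\gamma$.

A *region* is a nonempty strongly connected subgraph of the Cayley graph, possibly a single vertex. For vertices $g,h$ of a region $\Gamma$, let

$$\langle g,\Gamma,h\rangle=(g^{-1}\Gamma,\ g^{-1}h)\in N.$$

This is the image of any word that traces exactly $\Gamma$ from $g$ to $h$.

**Fact 3.1.** *The following hold in $N$.*

1. *An element $e$ is idempotent iff $\bar e=1$. In that case $c(e)$ is a region, and $e\le_{\mathcal R}s$ iff $c(s)\subseteq c(e)$.*
2. *If $s=xty$ and $s\mathrel{\mathcal J}t$, then $c(s)=\bar x\,c(t)$.*
3. *For a fixed region $\Gamma$, all elements $\langle g,\Gamma,h\rangle$ are $\mathcal J$-equivalent.*

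*Proof.* A path in a region can be extended, on either side, to reach any vertex and cover the region. This gives 1 and 3. The number of edges of $c(s)$ is constant on a $\mathcal J$-class, which gives 2. ∎

Write $u\sim_{\gamma,\ell}v$ if $\gamma(u)=\gamma(v)$ and $\tau(u),\tau(v)$ have the same scattered subwords of length at most $\ell$.

**Fact 3.2.** *A language is in $BPol(\mathcal G)$ iff it is a union of $\sim_{\gamma,\ell}$-classes for some $\gamma$ and $\ell$. Moreover, $\mathrm{AT}_{\mathcal G}\subseteq BPol(\mathcal G)\subseteq UPol(\mathrm{AT}_{\mathcal G})$.*

*Proof.* A product $\gamma^{-1}(g_0)a_1\cdots a_\ell\gamma^{-1}(g_\ell)$ prescribes exactly $\gamma(w)$ and one subword of $\tau(w)$. This gives the first claim and the first inclusion.

For the second inclusion, match a subword $(h_1,a_1)\cdots(h_\ell,a_\ell)$ greedily. The words containing it form the left deterministic product $K_1a_1\cdots K_\ell a_\ell A^*$. Here $K_i\in\mathrm{AT}_\gamma$ consists of the labels of paths that avoid $(h_i,a_i)$ and lead to $h_i$ from the end of the previous edge (from $1$ if $i=1$). ∎

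When $\hat\gamma$ refines $\gamma$, we mark its objects with a hat. We write $\pi$ for all induced projections, including $\hat N\times R\to N\times R$. By Section 2.3, $\pi(\mathcal P_{\mathcal C}[\hat\eta,\rho])=\mathcal P_{\mathcal C}[\eta,\rho]$.

### 3.2. Templates

Let $X$ be a strongly connected automaton. We say that $\gamma$ *closes* $X$ if any two paths with the same origin, whose labels have the same image under $\gamma$, have the same end. It suffices to check this for one origin. A *template* is a strongly connected automaton closed by some $\mathcal G$-morphism. Templates are deterministic.

Suppose that $\gamma$ closes $X$. For a state $x$ and $g\in G$, the *unfolding of $X$ at $(x,g)$* is the union $\Gamma$ of the paths from $g$ labeled by words readable from $x$. Each vertex has a well-defined *type*: if $w\in L_X(x,y)$, then $g\gamma(w)$ has type $y$.

The $|G|$-th power of a loop of $X$ labels a closed path in $\Gamma$. It follows that $\Gamma$ is a region and that, for each vertex $h$ of type $y$:

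- $\Gamma$ is also the unfolding at $(y,h)$;
- a word labels a path of $\Gamma$ starting at $h$ iff it labels a path of $X$ starting at $y$;
- the same holds for paths *ending* at $h$ and $y$.

In particular, $X$ is co-deterministic. All unfoldings of $X$ are translates of each other. The whole Cayley graph is the unfolding of the complete one-state template.

We call $\gamma$ *$n$-adequate* if it closes all templates with at most $n$ states.

**Lemma 3.3.** *Suppose that some class $\mathcal D$ with $\mathrm{AT}_{\mathcal G}\subseteq\mathcal D\subseteq UPol(\mathrm{AT}_{\mathcal G})$ has decidable membership. Then one can decide whether an automaton is a template. Whenever this is decidable, one can enumerate the $\mathcal G$-morphisms and compute an $n$-adequate one from $n$.*

*Proof.* Let $X$ be strongly connected, deterministic and co-deterministic, and let $x$ be a state. We show that $X$ is a template iff $L_X(x,x)\in\mathcal D$.

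If $\gamma$ closes $X$, then $w\in L_X(x,x)$ iff $c(w)$ lies in the unfolding at $(x,1)$ and $\gamma(w)$ has type $x$. So $L_X(x,x)\in\mathrm{AT}_\gamma$.

Conversely, suppose $L_X(x,x)\in UPol(\mathrm{AT}_\gamma)$. Take $u\in L_X(x,y)$ and $v\in L_X(x,y')$ with $\gamma(u)=\gamma(v)$. Choose $w\in L_X(y,x)$ and $w'\in L_X(y',x)$ with $\gamma(uw)=\gamma(vw')=1$. The word $e=uwvw'$ is a loop at $x$, and $\eta(evw)=\eta(e)$. By (1) for the syntactic morphism, $e^{\omega+1}vwe^\omega$ is a loop at $x$. Determinism and co-determinism show that $vw$ is a loop at $x$, and then that $y=y'$. So $\gamma$ closes $X$.

Finally, a morphism onto a finite group is a $\mathcal G$-morphism iff its Cayley graph is a template. Enumerate these morphisms until one closes the finitely many templates with at most $n$ states. ∎

### 3.3. Filling templates

A saturated set $S\subseteq N\times R$ is *splittable* if, for every $(s,r)\in S$ and every edge $(g,a)$ of $c(s)$, there are $(s',r'),(s'',r'')\in S$ with

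$$s=s'\eta(a)s'',\qquad \overline{s'}=g,\qquad r\le r'\rho(a)r''.$$

The pairs $(\eta(w),\rho(w))$ split in this way, and the property passes to products and to smaller ratings. So the least saturated set is splittable. Also, $\pi$ maps splittable sets to splittable sets.

Let $\gamma$ close $X$, and let $f\in R$ be idempotent. We say that $S$ *fills $(X,x)$ with $f$* if $(\langle g,\Gamma,h\rangle,f)\in S$ for all vertices $g,h$ of type $x$ in an unfolding $\Gamma$ of $X$.

The first key lemma enlarges a region until it is described by a small template.

**Lemma 3.4.** *Let $S_1,\dots,S_m\subseteq N\times R$ be splittable and let $f_1,\dots,f_m\in R$ be idempotent. Let $\Delta$ be an unfolding of a template $Y$ closed by $\gamma$. Let $\Gamma\subseteq\Delta$ be a region with vertices $g_1,\dots,g_m$ such that $(\langle g_i,\Gamma,g_i\rangle,f_i)\in S_i$ for all $i$.*

*Then some region $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq\Delta$ is an unfolding of a template $X$ such that:*

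- *$\gamma$ closes $X$, and $|X|\le|Y|\,|R|^m$;*
- *each $S_i$ fills $(X,x_i)$ with $f_i$, where $x_i$ is the type of $g_i$.*

*Proof.* Let $\Gamma'$ be maximal among the regions between $\Gamma$ and $\Delta$ such that $(\langle g_i,\Gamma',g_i\rangle,f_i)\in S_i$ for all $i$. Let

$$H=\{z\in G\mid z\Gamma'=\Gamma'\text{ and }(\langle g_i,\Gamma',zg_i\rangle,f_i)\in S_i\text{ for all }i\}.$$

This set contains $1$ and is closed under products, so it is a subgroup. Let $X$ be the quotient of $\Gamma'$ by $H$. It is closed by $\gamma$ and unfolds to $\Gamma'$, and $S_i$ fills $(X,Hg_i)$ with $f_i$. It remains to count the orbits of $H$. We may assume that $\Gamma'$ has an edge.

For each vertex $g$ and each $i$, split before an edge leaving $g$. This gives $(s_{i,g},r_{i,g}),(t_{i,g},q_{i,g})\in S_i$ with

$$s_{i,g}t_{i,g}=\langle g_i,\Gamma',g_i\rangle,\qquad g_i\,\overline{s_{i,g}}=g,\qquad f_i\le r_{i,g}q_{i,g}.$$

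Suppose that $g$ and $h$ have the same type in $Y$ and that $r_{i,g}=r_{i,h}$ for all $i$. It suffices to show that $z=gh^{-1}$ lies in $H$.

Equality of types gives $z\Delta=\Delta$. Since $f_i\le r_{i,h}q_{i,h}=r_{i,g}q_{i,h}$, we have $(s_{i,g}t_{i,h},f_i)\in S_i$. Hence $(u_i,f_i)\in S_i$ for

$$u_i=\langle g_i,\Gamma',g_i\rangle\, s_{i,g}\,t_{i,h}\,\langle g_i,\Gamma',g_i\rangle .$$

Read from $g_i$, the element $u_i$ traces $\Gamma'\cup z\Gamma'$ and ends at $zg_i$. So $u_i^{|G|}$ traces a closed path covering $\bigcup_jz^j\Gamma'$. This region lies in $\Delta$ and does not depend on $i$. By maximality, $z\Gamma'=\Gamma'$. Thus $u_i=\langle g_i,\Gamma',zg_i\rangle$, and $z\in H$. ∎

The second key lemma says that filling a small template survives refinement of the group.

**Lemma 3.5.** *Let $X$ be a template, let $\gamma$ be $|X||R|$-adequate, and let $\hat\gamma$ refine $\gamma$. Let $\hat S\subseteq\hat N\times R$ be splittable. If $\pi(\hat S)$ fills $(X,x)$ with $f$, then so does $\hat S$.*

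*Proof.* Let $\Gamma$ and $\hat\Gamma$ be the two unfoldings at $(x,1)$, so that $\pi(\hat\Gamma)=\Gamma$. Let $k=|\hat G|$. For each loop $w$ at $x$, the hypothesis gives a word $w^\circ$ with

$$\eta(w^\circ)=\langle1,\Gamma,\gamma(w)\rangle\quad\text{and}\quad(\hat\eta(w^\circ),f)\in\hat S.$$

The word $w^\circ$ is again a loop at $x$.

The word $(\varepsilon^\circ)^k$ traces a region inside $\hat\Gamma$ that projects onto $\Gamma$. Apply Lemma 3.4 to it, with $m=1$ and $\Delta=\hat\Gamma$. We get a template $X'$ with at most $|X||R|$ states and a state $x'$ such that $\hat S$ fills $(X',x')$ with $f$. Moreover, the unfolding of $X'$ at $(x',1)$ projects onto $\Gamma$.

By adequacy, $\gamma$ closes $X'$. Hence $\Gamma$ is the $\gamma$-unfolding of both $X$ at $(x,1)$ and $X'$ at $(x',1)$. So the same words are readable from $x$ and from $x'$, and $\hat\Gamma$ is the $\hat\gamma$-unfolding of both.

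Now let $w$ be a loop at $x$, and let $v=w(w^\circ)^{k-1}$. This word is readable from $x'$ and $\gamma(v)=1$, so it is a loop at $x'$. Therefore $(\langle1,\hat\Gamma,\hat\gamma(v)\rangle,f)\in\hat S$. Multiplying by $(\hat\eta(w^\circ),f)$ gives $(\langle1,\hat\Gamma,\hat\gamma(w)\rangle,f)\in\hat S$. ∎

## 4. Covering for left, right and mixed polynomial closure

### 4.1. Statement

**Theorem 4.1.** *Let $\mathcal G$ be any group prevariety, and let $\mathcal D$ be a prevariety with $\mathrm{AT}_{\mathcal G}\subseteq\mathcal D\subseteq UPol(\mathrm{AT}_{\mathcal G})$. If $\mathcal D$ has decidable covering, then so do $LPol(\mathcal D)$, $RPol(\mathcal D)$ and $MPol(\mathcal D)$.*

The three output classes lie in the same interval as $\mathcal D$, so the theorem can be iterated.

The proof uses Place's characterizations for finite bases, which we recall. Let $P,P_1,P_2\subseteq N\times R$. A saturated set $S$ is *$(LPol,P)$-saturated* if $(es,fr)\in S$ whenever $(e,f)\in S$ is idempotent, $(s,r)\in P$ and $e\le_{\mathcal R}s$. The definition for $RPol$ is dual.

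A pair $(s,r)$ is a *block* if

$$s=s_1e_1s_3e_2s_2,\qquad r\le r_1f_1r_3f_2r_2,\qquad e_1\mathrel{\mathcal J}e_2\mathrel{\mathcal J}s,$$

where $(s_3,r_3)\in P$ and, for $i=1,2$, the pairs $(s_i,r_i),(e_i,f_i)$ lie in $P_i$ with $(e_i,f_i)$ idempotent.

A *chain* is a product $b_0d_1b_1\cdots d_nb_n$, with $n\ge0$, of blocks $b_i$ and pairs $d_i\in P$, whose first components satisfy $b_{i-1}d_i\mathrel{\mathcal J}b_{i-1}$ and $d_ib_i\mathrel{\mathcal J}b_i$. The set of chains is computable from $P,P_1,P_2$ by a finite reachability test.

**Theorem 4.2** ([P22, Theorems 9.1 and 10.2]). *Let $\mathcal C$ be the class of languages recognized by a surjective morphism $\eta:A^*\to N$ onto a finite monoid. Let $\mathcal D$ be a prevariety with $\mathcal C\subseteq\mathcal D\subseteq UPol(\mathcal C)$, and let $P=\mathcal P_{\mathcal D}[\eta,\rho]$. Then:*

- *$P_1=\mathcal P_{LPol(\mathcal D)}[\eta,\rho]$ is the least $(LPol,P)$-saturated set;*
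- *$P_2=\mathcal P_{RPol(\mathcal D)}[\eta,\rho]$ is the least $(RPol,P)$-saturated set;*
- *$\mathcal P_{MPol(\mathcal D)}[\eta,\rho]$ is the least saturated set containing all chains.*

### 4.2. Proof argument

Given $\rho$, compute an $|R|^3$-adequate $\gamma$ by Lemma 3.3. Let $P,P_1,P_2$ be the sets $\mathcal P_{\mathcal E}[\eta,\rho]$ for $\mathcal E=\mathcal D$, $LPol(\mathcal D)$ and $RPol(\mathcal D)$. The set $P$ is computable.

The class $\mathcal D$ is the directed union of the prevarieties $\hat{\mathcal D}=\mathcal D\cap UPol(\mathrm{AT}_{\hat\gamma})$. Fix $\hat\gamma$ refining $\gamma$ such that $\hat{\mathcal D}$ and its three closures have the same sets $\mathcal P[\eta,\rho]$ as $\mathcal D$ and its three closures. The algorithm does not need to know $\hat\gamma$.

Let $\hat P,\hat P_1,\hat P_2,\hat P_3$ be the sets $\mathcal P[\hat\eta,\rho]$ of $\hat{\mathcal D}$ and of its left, right and mixed closures. Theorem 4.2 applies to them, and $\pi$ maps the first three onto $P,P_1,P_2$.

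The set $\hat P_1$ is splittable, by induction on its construction. Indeed, a pair $(es,fr)$ produced by the rule satisfies $c(es)=c(e)$ and $(es,fr)=(e,f)(es,fr)$, so we may split its factor $(e,f)$. Dually, $\hat P_2$ is splittable. Hence $P_1$ and $P_2$ are splittable too.

**Left and right closure.** Compute the least $(LPol,P)$-saturated set $S\subseteq N\times R$. We prove $\mathrm{pr}(S)=\mathrm{pr}(\hat P_1)$, and the latter set is $\mathcal I_{LPol(\mathcal D)}[\rho]$. Since $\pi^{-1}(S)$ is $(LPol,\hat P)$-saturated, we have $\mathrm{pr}(\hat P_1)\subseteq\mathrm{pr}(S)$.

For the converse, let $T$ consist of the pairs $(s,r)$ such that $(t,r)\in P_1$ for some $t$ with $\bar t=\bar s$ and $c(t)\supseteq c(s)$. This set is saturated and $\mathrm{pr}(T)=\mathrm{pr}(\hat P_1)$. It suffices to show that $T$ is $(LPol,P)$-saturated.

Let $(e,f)\in T$ be idempotent, and let $(s,r)\in P$ with $e\le_{\mathcal R}s$. Apply Lemma 3.4 to a witness $(t,f)\in P_1$ for $(e,f)$, with $\Delta$ the whole Cayley graph. We get a template $X$ with $|X|\le|R|$ such that $P_1$ fills $(X,x)$ with $f$, and whose unfolding $\Gamma'$ at $(x,1)$ contains $c(e)$. By Lemma 3.5, $(\hat e,f)\in\hat P_1$, where $\hat e=\langle1,\hat\Gamma,1\rangle$ and $\hat\Gamma$ is the $\hat\gamma$-unfolding at $(x,1)$.

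Choose $(\hat s,r)\in\hat P$ with $\pi(\hat s)=s$. As $c(s)\subseteq c(e)\subseteq\Gamma'$, the words mapped to $\hat s$ are readable from $x$. So $\hat e\le_{\mathcal R}\hat s$, and $(\hat e\hat s,fr)\in\hat P_1$. The projection of this pair witnesses $(es,fr)\in T$.

Thus $LPol(\mathcal D)$-covering is decidable, and so is $RPol(\mathcal D)$-covering by symmetry. In particular, $P_1$ and $P_2$ are computable.

**Mixed closure.** Compute the least saturated set $S\subseteq N\times R$ containing the chains for $P,P_1,P_2$. We prove $\mathrm{pr}(S)=\mathrm{pr}(\hat P_3)$. Chains over $\hat N$ project to chains over $N$, which gives $\mathrm{pr}(\hat P_3)\subseteq\mathrm{pr}(S)$. For the converse, it suffices to turn each chain over $N$ into a chain over $\hat N$ with the same rating.

Consider a block $(s,r)$, with the notation of its definition. By Fact 3.1, $\Gamma=c(s)$ is a region and $e_i=\langle g_i,\Gamma,g_i\rangle$, where $g_1=\overline{s_1}$ and $g_2=\overline{s_1s_3}$. Lemma 3.4 for $P_1,P_2$ gives an unfolding $\Gamma'\supseteq\Gamma$ of a template $X$ with $|X|\le|R|^2$. By Lemma 3.5, $\hat P_i$ fills $(X,x_i)$ with $f_i$, where $x_i$ is the type of $g_i$. Let $\hat\Gamma$ be the $\hat\gamma$-unfolding of $X$ in which $1$ has the same type as in $\Gamma'$.

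Choose preimages $(\hat s_1,r_1)\in\hat P_1$, $(\hat s_3,r_3)\in\hat P$ and $(\hat s_2,r_2)\in\hat P_2$. Read from $1$, the product $\hat s_1\hat s_3\hat s_2$ stays in $\hat\Gamma$. It reaches a vertex $\hat g_1$ of type $x_1$ after $\hat s_1$, and a vertex $\hat g_2$ of type $x_2$ after $\hat s_3$. Put

$$\hat e_i=\langle\hat g_i,\hat\Gamma,\hat g_i\rangle,\qquad \hat s=\hat s_1\hat e_1\hat s_3\hat e_2\hat s_2 .$$

Then $c(\hat s)=\hat\Gamma$, so $(\hat s,r)$ is a block by Fact 3.1.

Now let $\pi(\hat t)=t$. If $st\mathrel{\mathcal J}s$, the words mapped to $\hat t$ label paths of $\Gamma$ starting at $\bar s$. They therefore label paths of $\hat\Gamma$ starting at the endpoint of $\hat s$, and $\hat s\hat t\mathrel{\mathcal J}\hat s$. If $ts\mathrel{\mathcal J}s$, they label paths of $\Gamma$ ending at $1$, hence paths of $\hat\Gamma$ ending at $1$, and $\hat t\hat s\mathrel{\mathcal J}\hat s$.

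So we may replace each block of a chain in this way, and each $d_i$ by any preimage in $\hat P$. The result is a chain over $\hat N$ with the same rating. This proves Theorem 4.1. ∎

## 5. Covering for unambiguous polynomial closure

### 5.1. Statement

By Fact 3.2, $UPol(\mathrm{AT}_{\mathcal G})=UPol(BPol(\mathcal G))$.

**Theorem 5.1.** *If $\gamma$ is $|R|^{2|R|+1}$-adequate, then $\mathcal I_{UPol(\mathrm{AT}_{\mathcal G})}[\rho]=\mathcal I_{UPol(\mathrm{AT}_\gamma)}[\rho]$. Consequently, $UPol(BPol(\mathcal G))$ has decidable covering if and only if it has decidable membership.*

This does not follow from Theorem 4.1, which gives no bound on the number of iterations. The main new step is a bound on the nesting depth of a fixpoint computation that does not depend on the group.

### 5.2. Proof argument

Let $U\subseteq N\times R$ be the least saturated set closed under the following rule. Here $\Gamma$ is a region containing $1$ and $g$, and $f_1,f_2$ are idempotent.

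$$(\langle1,\Gamma,1\rangle,f_1),\ (\langle g,\Gamma,g\rangle,f_2)\in U\ \Longrightarrow\ \big(\langle1,\Gamma,g\rangle,\ f_1\,\rho(L_\Gamma(1,g))\,f_2\big)\in U. \tag{2}$$

The next proposition is a variant, for $\mathrm{AT}_\gamma$, of the characterization in [PZ23]. We include a proof along the same lines.

**Proposition 5.2.** *$U=\mathcal P_{UPol(\mathrm{AT}_\gamma)}[\eta,\rho]$. In particular, $(s,r)\in U$ implies $r\le\rho(\eta^{-1}(s))$.*

*Proof.* Write $\mathcal P$ for the right-hand side. Take a $UPol(\mathrm{AT}_\gamma)$-morphism $\alpha$ that refines $\eta$ and recognizes an optimal cover of each $\eta^{-1}(s)$. Then $(s,r)\in\mathcal P$ iff $r\le\rho([u])$ for some $u\in\eta^{-1}(s)$, where $[u]$ is the $\alpha$-class of $u$.

Let $u_1,u_2$ be such witnesses for the two premises of (2). Taking powers, we may assume that each $\alpha(u_i)$ is idempotent. Let $w,w'\in L_\Gamma(1,g)$ and $y\in L_\Gamma(g,1)$. By (1), $\alpha(u_1wu_2yu_1)=\alpha(u_1)$ and $\alpha(u_2yu_1w'u_2)=\alpha(u_2)$. Hence

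$$\alpha(u_1wu_2)=\alpha(u_1wu_2yu_1w'u_2)=\alpha(u_1w'u_2).$$

So $[u_1]L_\Gamma(1,g)[u_2]$ lies in one $\alpha$-class. Thus $\mathcal P$ satisfies (2), and $U\subseteq\mathcal P$.

For the converse we prove the following claim. If $x_1=(t_1,q_1)$ and $x_2=(t_2,q_2)$ lie in $U$ and $t_1st_2\mathrel{\mathcal J}s$, then $\eta^{-1}(s)$ is a finite union of languages $K\in UPol(\mathrm{AT}_\gamma)$ with $x_1\,(s,\rho(K))\,x_2\in U$. Taking $x_1=x_2=1$ gives $\mathcal P\subseteq U$.

The first induction parameter is the number of elements strictly $\mathcal J$-above $s$. The second is the number of elements of $U$ strictly $\mathcal R$-below $x_1$, plus the number strictly $\mathcal L$-below $x_2$. Call $x_1$ *stable* if $x_1y\mathrel{\mathcal R}x_1$ in $U$ for some $y\in U$ whose first component is $\mathcal R$-equivalent to $s$. Define stability of $x_2$ dually.

Suppose both are stable. Pick $y'\in U$ with $x_1yy'=x_1$, and let $(e_1,f_1)=(yy')^\omega$. Then $x_1(e_1,f_1)=x_1$ and $e_1\le_{\mathcal R}s\le_{\mathcal J}t_1\le_{\mathcal J}e_1$, so $e_1\mathrel{\mathcal R}s$. Dually we get $(e_2,f_2)$ with $(e_2,f_2)x_2=x_2$ and $e_2\mathrel{\mathcal L}s$. Rule (2) applies with $\Gamma=c(s)$ and $g=\bar s$, and $K=\eta^{-1}(s)$ works.

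Otherwise, by symmetry, $x_1$ is not stable. Then $s$ is not $\mathcal R$-equivalent to $1$. So $\eta^{-1}(s)$ is the union of the products $\eta^{-1}(s_1)a\eta^{-1}(s_2)$ with $s=s_1\eta(a)s_2$ and $s\mathrel{\mathcal R}s_1\eta(a)<_{\mathcal R}s_1$.

By the first parameter, $\eta^{-1}(s_1)$ is a union of languages $H$ with $(s_1,\rho(H))\in U$. For each such $H$, the element $x_1'=x_1(s_1\eta(a),\rho(Ha))$ is strictly $\mathcal R$-below $x_1$. Induction then writes $\eta^{-1}(s_2)$ as a union of languages $K$ with $x_1'(s_2,\rho(K))x_2\in U$. For this, use the second parameter if $s_2\mathrel{\mathcal J}s$, and the first parameter with trivial contexts otherwise. The products $HaK$ are left deterministic, so they prove the claim. ∎

Let $U_0$ be the least saturated set. Let $U_{d+1}$ be the least saturated set containing $U_d$ and the conclusions of (2) whose premises lie in $U_d$. Then $U=\bigcup_dU_d$. Each $U_d$ is splittable, because a conclusion of (2) has the same graph as its first premise and is unchanged when multiplied by it on the left.

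**Lemma 5.3.** *$\mathrm{pr}(U)=\mathrm{pr}(U_{|R|})$.*

*Proof.* A *node over $g$* is a pair $(q,g)\in R\times G$. For a region $\Delta$, write $(q,g)\to_{d,\Delta}(q',h)$ if some $(s,r)\in U_d$ satisfies

$$g\,c(s)\subseteq\Delta,\qquad g\bar s=h,\qquad q'\le qr.$$

This is a preorder on the nodes over $\Delta$. We call its equivalence classes *$(d,\Delta)$-components*. A node $(q,g)$ is *$(d,\Gamma)$-full* if $(\langle g,\Gamma,g\rangle,f)\in U_d$ for some $f$ with $q\le qf$. We may take $f$ idempotent. We need three observations.

(a) *The $(d,\Gamma)$-component of a $(d,\Gamma)$-full node has a node over every vertex of $\Gamma$.* Indeed, by splitting, for each edge $(h,a)$ of $\Gamma$ it contains two nodes $(p,h)$ and $(p\rho(a),h\gamma(a))$.

(b) *If this component is also a $(d-1,\Gamma)$-component, then the node is $(d-1,\Gamma)$-full.* Indeed, the one-letter steps found in (a) can be joined into a single cycle for $\to_{d-1,\Gamma}$.

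(c) A *$(d+1)$-jump in $\Gamma$* is a pair of $(d,\Gamma)$-full nodes $(q,g),(q',h)$ with $q'\le q\rho(L_\Gamma(g,h))$. *The relation $\to_{d+1,\Delta}$ is the transitive closure of $\to_{d,\Delta}$ and the $(d+1)$-jumps in regions $\Gamma\subseteq\Delta$.*

To check (c), write $L=L_\Gamma(g,h)$. A jump satisfies $q'\le qf_1\rho(L)f_2$, where $f_1,f_2$ witness fullness, so it is realized by a conclusion of (2). Conversely, reading a conclusion from $(q,g)$ amounts to a step to $(qf_1,g)$ followed by a jump to $(qf_1\rho(L)f_2,h)$. This is a jump because $\rho(L)f_2\le\rho(L)$, by Proposition 5.2.

We now prove, by induction on $d\ge1$ and for all $\Delta$, the following claim: *a $(d,\Delta)$-component $C$ that is not a $(d-1,\Delta)$-component has at least $d+1$ nodes over some vertex.*

By (c), $C$ contains a $d$-jump $(x,y)$, in some $\Gamma\subseteq\Delta$, such that $x\to_{d-1,\Delta}y$ fails. The $(d-1,\Gamma)$-components $C_x,C_y$ of its ends are disjoint subsets of $C$. By (a), each has a node over every vertex of $\Gamma$. This settles the case $d=1$.

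If $d\ge2$, then $(x,y)$ is not a $(d-1)$-jump. So one end, say $x$, is not $(d-2,\Gamma)$-full. By (b), $C_x$ is not a $(d-2,\Gamma)$-component. By induction, it has $d$ nodes over some vertex of $\Gamma$, and $C_y$ supplies one more. The claim follows.

There are only $|R|$ nodes over a vertex. So for $d\ge|R|$, the components at depths $d$ and $d-1$ coincide. By (b), every $(d+1)$-jump is then a $d$-jump, and by (c) we have ${\to_{d+1,\Delta}}={\to_{d,\Delta}}$.

Take $\Delta$ to be the whole Cayley graph. Each $(s,r)\in U$ gives $(1_R,1)\to_{|R|,\Delta}(r,\bar s)$, so $r\in\mathrm{pr}(U_{|R|})$. ∎

*Proof of Theorem 5.1.* Let $\hat\gamma$ refine $\gamma$, and let $\hat U$ be defined from $\hat\gamma$. It suffices to prove $\mathrm{pr}(U)\subseteq\mathrm{pr}(\hat U)$. We show the following by induction on $d\le|R|$.

> Let $\Delta\ni1$ be a $\gamma$-unfolding of a template with at most $|R|^{2(|R|-d)}$ states. If $(s,r)\in U_d$ and $c(s)\subseteq\Delta$, then $(t,r)\in\pi(\hat U)$ for some $t$ with $\bar t=\bar s$ and $c(s)\subseteq c(t)\subseteq\Delta$.

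The case $d=0$ is clear. The conclusion passes to smaller ratings. It also passes to products, since each factor is read in a translate of $\Delta$. So we need only treat a conclusion of (2) with premises in $U_{d-1}$ and $\Gamma\subseteq\Delta$.

Lemma 3.4 gives an unfolding $\Gamma'$, with $\Gamma\subseteq\Gamma'\subseteq\Delta$, of a template $X$ with $|X|\le|R|^{2(|R|-d+1)}$. The set $U_{d-1}$ fills $(X,x_i)$ with $f_i$, where $x_1,x_2$ are the types of $1,g$. Apply the induction hypothesis inside the translates of $\Gamma'$. The two bounds on $c(t)$ then coincide, so $\pi(\hat U)$ fills $(X,x_i)$ with $f_i$. By Lemma 3.5, so does $\hat U$.

Let $\hat\Gamma$ be the $\hat\gamma$-unfolding at $(x_1,1)$. Fix $w_0\in L_\Gamma(1,g)$ and put $\hat g=\hat\gamma(w_0)$, a vertex of type $x_2$. Rule (2) gives

$$\big(\langle1,\hat\Gamma,\hat g\rangle,\ f_1\rho(L_{\hat\Gamma}(1,\hat g))f_2\big)\in\hat U .$$

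Each $w\in L_\Gamma(1,g)$ labels a path of $\hat\Gamma$ that ends at $\hat g$ and starts at a vertex $z$ of type $x_1$. Since $(\langle1,\hat\Gamma,z\rangle,f_1)\in\hat U$, Proposition 5.2 gives $f_1\le\rho(L_{\hat\Gamma}(1,z))$. Summing over $w$ yields

$$f_1\rho(L_\Gamma(1,g))\le\rho(L_{\hat\Gamma}(1,\hat g)).$$

As $f_1$ is idempotent, $(\langle1,\hat\Gamma,\hat g\rangle,f_1\rho(L_\Gamma(1,g))f_2)\in\hat U$. So $t=\langle1,\Gamma',g\rangle$ works, which completes the induction.

The case $d=|R|$, with $\Delta$ the whole Cayley graph, and Lemma 5.3 give the equality of imprints. If membership is decidable, then $\gamma$ is computable by Lemma 3.3, and $U$ is computable from $\gamma$. Conversely, membership reduces to covering. ∎

## 6. Covering for Boolean polynomial closure

### 6.1. Statement

*Coset separation* for $\mathcal G$ is the following special case of $\mathcal G$-separation. Given strongly connected automata $X,Y$, with $\varepsilon$-transitions allowed, and states $x,x',y,y'$, decide whether $L_X(x,x')$ and $L_Y(y,y')$ are $\mathcal G$-separable.

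The name comes from a simple fact. The set $H=\gamma(L_X(x,x))$ is a subgroup, and each $\gamma(L_X(x,p))$ is a right coset of $H$. Indeed, it contains such a coset, and any return path from $p$ to $x$ translates it into $H$.

**Theorem 6.1.** *For a group prevariety $\mathcal G$, the following are equivalent:*

- *a) coset separation is decidable for $\mathcal G$;*
- *b) $BPol(\mathcal G)$-membership is decidable;*
- *c) $BPol(\mathcal G)$-covering is decidable.*

In [PZ19], c) is derived from full $\mathcal G$-separation. We use instead the known result on the class $\mathrm{PT}$ of piecewise testable languages. For a subalphabet $C$, let $C^\circledast$ be the set of words whose alphabet is exactly $C$.

**Theorem 6.2** ([PZ18]). *$\mathcal I_{\mathrm{PT}}[\rho]$ is the least downward closed submonoid of $R$ containing all elements $\rho(w)$ and $\rho(C^\circledast)^\omega$. In particular, $\mathrm{PT}$-covering is decidable.*

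### 6.2. Proof argument

The implication c) ⇒ b) is immediate.

**b) ⇒ a).** By Lemma 3.3, we can recognize templates. We first reduce to the case where $X$ and $Y$ are templates.

Given $\gamma$, merge the states $p$ of $X$ that have the same coset $\gamma(L_X(x,p))$. Delete the $\varepsilon$-transitions, which have become loops. The resulting automaton $X_\gamma$ is closed by $\gamma$ and has the same cosets as $X$. Any quotient of $X$ closed by $\gamma$ is a quotient of $X_\gamma$. So, for all sufficiently fine $\gamma$, the automaton $X_\gamma$ is the finest quotient of $X$ that is a template. We compute this quotient and replace $X$ by it, and we do the same for $Y$.

Put $K_{p,q}=L_X(x,p)L_Y(q,y')$. We claim that the two inputs are $\mathcal G$-separable iff some union of languages $K_{p,q}$ belongs to $BPol(\mathcal G)$ and separates $K_{x,y}$ from $K_{x',y'}$. There are finitely many such unions, so this condition is decidable by b).

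Let $\gamma$ close $X$ and $Y$. Let $\Gamma$ be the unfolding of $X$ at $(x,1)$, and let $\Delta_g$ be that of $Y$ at $(y',g)$. Each $\gamma(K_{p,q})$ is a double coset of the subgroups $\gamma(L_X(x,x))$ and $\gamma(L_Y(y',y'))$. The double cosets of $K_{x,y}$ and $K_{x',y'}$ are equal exactly when the $\gamma$-images of the two inputs meet.

Suppose that these images are disjoint for some $\gamma$. Let $K$ be the union of the $K_{p,q}$ whose image is $Z=\gamma(K_{x,y})$. It separates $K_{x,y}$ from $K_{x',y'}$. A word $w$ lies in $K$ iff $\gamma(w)\in Z$ and $\tau(w)$ consists of edges of $\Gamma$ followed by edges of $\Delta_{\gamma(w)}$. For a fixed value $\gamma(w)$, this forbids finitely many subwords of length at most two. So $K\in BPol(\mathcal G)$ by Fact 3.2.

Suppose instead that, for every such $\gamma$, there are $u\in L_X(x,x')$ and $v\in L_Y(y,y')$ with the same image $g$. Let $e$ and $f$ label closed paths that trace $\Gamma$ from $1$ and $\Delta_g$ from $g$, respectively. Then $e^\ell uf^\ell\in K_{x',y'}$ and $e^\ell vf^\ell\in K_{x,y}$ are $\sim_{\gamma,\ell}$-equivalent for all $\ell$. So no separator exists in $BPol(\mathcal G)$.

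**a) ⇒ c).** Let $\alpha:A^*\to M$ recognize the inputs $L_1,\dots,L_k$, and let $\rho$ be its rating map into $R=2^M$. By a), we can recognize templates: the languages $L_X(x,p)$ must be pairwise $\mathcal G$-separable. So we can compute an $|R|^{k+1}$-adequate $\gamma$ with one extra property. For templates $X,Y$ with at most $|R|^k$ states, any two $\mathcal G$-separable languages $L_X(x,x')$ and $L_Y(y,y')$ have disjoint $\gamma$-images.

For each $g\in G$, test whether $\{\tau(L_j\cap\gamma^{-1}(g))\mid j\le k\}$ is $\mathrm{PT}$-coverable. If all tests succeed, the input is $BPol(\mathcal G)$-coverable by Fact 3.2. Suppose that the test fails for some $g$. Given any $\hat\gamma$ refining $\gamma$ and any $\ell\ge1$, we construct $\sim_{\hat\gamma,\ell}$-equivalent words in $L_1,\dots,L_k$. This shows that the input is not coverable.

Apply Theorem 6.2 to the rating map of a morphism recognizing the $k$ tested languages. We obtain words $w_j\in L_j$ of value $g$ whose paths follow a common sequence of items. An item is either a single edge or a nonempty set $C$ of edges. In the second case, each $\tau(w_j)$ has at that place a product of as many words of $C^\circledast$ as we wish. By Ramsey's theorem, this piece of $w_j$ has a factor that labels a closed path using exactly $C$ and has an idempotent $\alpha$-image. In particular, $C$ spans a region.

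Insert one-vertex regions where needed. The words $w_j$ now all start in a region $\Gamma_1$ and traverse regions $\Gamma_1,\dots,\Gamma_m$ in order. The piece of $w_j$ in $\Gamma_i$ is $x_{ij}u_{ij}y_{ij}$, where $u_{ij}$ labels a closed path tracing $\Gamma_i$ and $\alpha(u_{ij})$ is idempotent. Two consecutive regions are either linked by an edge common to all $j$, or adjacent. In the adjacent case, the vertex at which $w_j$ changes region may depend on $j$.

For each $i$, apply Lemma 3.4 with $k$ copies of the least saturated set and the idempotents $\{\alpha(u_{ij})\}$. This embeds $\Gamma_i$ in an unfolding of a template $X_i$ with $|X_i|\le|R|^k$. Lemma 3.5 then yields the following property.

> Let $\hat\Gamma_i$ be a $\hat\gamma$-unfolding of $X_i$. Take two vertices that have the types of the entry and exit vertices of $w_j$ in $\Gamma_i$. They are joined by a path in $\hat\Gamma_i$ that covers $\hat\Gamma_i$ at least $\ell$ times in succession and whose label has $\alpha$-image $\alpha(x_{ij}u_{ij}y_{ij})$.

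Indeed, read $x_{ij}$ forward from the first vertex and $y_{ij}$ backward from the second. Join the two vertices so obtained by $\ell$ words of image $\alpha(u_{ij})$, each tracing $\hat\Gamma_i$.

It remains to choose the unfoldings and the entry and exit vertices. We proceed from left to right, choosing $\hat\Gamma_1$ so that $1$ has the entry type. Before a linking edge, and at the very end, the exit type does not depend on $j$, and we use one exit vertex for all $j$. After a linking edge, we take the unfolding in which its endpoint has the next entry type.

Suppose that $\Gamma_i$ and $\Gamma_{i+1}$ are adjacent, and that $w_j$ changes region at $b_j$. Let $p_j$ and $q_j$ be the types of $b_j$ in $X_i$ and $X_{i+1}$. Pick $\hat b_1$ of type $p_1$ in $\hat\Gamma_i$, and let $\hat\Gamma_{i+1}$ be the unfolding at $(q_1,\hat b_1)$.

The languages $L_{X_i}(p_1,p_j)$ and $L_{X_{i+1}}(q_1,q_j)$ both contain a word of $\gamma$-value $b_1^{-1}b_j$. By the choice of $\gamma$, they are not $\mathcal G$-separable. So they share a $\hat\gamma$-value $z_j$. The vertex $\hat b_j=\hat b_1z_j$ has type $p_j$ in $\hat\Gamma_i$ and type $q_j$ in $\hat\Gamma_{i+1}$, as required.

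The resulting words have the same $\alpha$-images as $w_1,\dots,w_k$, and their paths end at the same vertex. For each of them, the edge subwords of length at most $\ell$ are exactly those allowed by the sequence of regions $\hat\Gamma_i$ and linking edges. So they are $\sim_{\hat\gamma,\ell}$-equivalent. ∎

## 7. Two-variable first-order logic

### 7.1. Definitions and statement

We follow the conventions of [P22]. A word $w$ has positions $0,\dots,|w|+1$. The two extreme positions are unlabeled and are named by the constants $min$ and $max$. For $L\in\mathcal G$, the predicate $P_L(x)\in\mathbb P_{\mathcal G}$ says that $x>0$ and that the prefix strictly before $x$ lies in $L$.

The $\mathcal B\Sigma_0$ formulas are the quantifier-free ones. The $\Sigma_n$ formulas are obtained from $\mathcal B\Sigma_{n-1}$ formulas using $\wedge$, $\vee$ and $\exists$, and $\mathcal B\Sigma_n$ is their Boolean closure. A superscript $2$ restricts formulas to two reusable variables.

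**Theorem 7.1** ([P22, Section 7]). *For every group prevariety $\mathcal G$ and every $n\ge1$:*

- *$\mathcal B\Sigma_1^2(<,\mathbb P_{\mathcal G})=BPol(\mathcal G)$;*
- *$\mathcal B\Sigma^2_{n+1}(<,\mathbb P_{\mathcal G})=MPol(\mathcal B\Sigma^2_n(<,\mathbb P_{\mathcal G}))$;*
- *$\mathrm{FO}^2(<,\mathbb P_{\mathcal G})=UPol(BPol(\mathcal G))$.*

**Theorem 7.2.** *For a group prevariety $\mathcal G$, the following are equivalent:*

- *a) coset separation is decidable for $\mathcal G$;*
- *b) membership is decidable for $\mathcal B\Sigma^2_1(<,\mathbb P_{\mathcal G})$;*
- *c) covering is decidable for $\mathcal F(<,\mathbb P_{\mathcal G})$ and $\mathcal F(<,+1,\mathbb P_{\mathcal G})$ whenever $\mathcal F$ is $\mathrm{FO}^2$ or a level $\mathcal B\Sigma^2_n$ with $n\ge1$.*

*In particular, c) holds when $\mathcal G$ has decidable separation.*

Separation is decidable for the modulo languages, for the languages of commutative groups [Del98], and for all group languages [Ash91]. So c) holds for the modular predicates, the alphabetic modular predicates and the predicates of all groups, with or without successor.

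### 7.2. Proof argument

Theorem 6.1 gives a) ⇔ b), and c) ⇒ b) is clear. Assume a). Without successor, c) follows from Theorems 7.1, 6.1, 4.1 and 5.1. These algorithms are uniform: they can take the alphabet as input, and they access $\mathcal G$ only through coset separation. We reduce the case with successor to this one, over another alphabet.

A *window predicate* is a unary predicate that depends only on the labels and word ends within a fixed distance of the position. Such a predicate and its negation are both definable in $\Sigma^2_1(<,+1)$. The next lemma is essentially known (see [KL13] for trivial $\mathcal G$).

**Lemma 7.3.** *Every sentence of $\mathcal F(<,+1,\mathbb P_{\mathcal G})$ is equivalent to a sentence of $\mathcal F$ that uses only $<$, $=$, $\mathbb P_{\mathcal G}$ and window predicates, with constants occurring only in unary atoms.*

*Proof.* Binary atoms that involve a constant are window predicates. For a formula $\varphi(x)$ with at most one free variable and for $d\in\mathbb Z$, we build a formula $\varphi^d(x)$ in the new signature and at the same alternation level. It says that $x+d$ is a position satisfying $\varphi$. We use induction on quantifier depth.

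A shifted unary atom is a Boolean combination of window predicates and prefix predicates at $x$, because $\mathcal G$-morphisms map onto groups. Boolean connectives are immediate.

By disjunctive normal form, an existential formula is a positive combination of formulas $\chi(x)$ and $\exists y\,(y-x\in J\wedge\chi(y))$. Here $\chi$ has smaller depth and no higher level, and $J$ is $\{-1\}$, $\{0\}$, $\{1\}$, $[2,\infty)$ or $(-\infty,-2]$. After shifting, the singleton cases are formulas $\chi^j(x)$. The statement that $\chi$ holds at some position $\ge x+j$ is

$$\exists y\,(x<y\wedge\chi^{j-1}(y))\ \text{ if } j\ge1,\qquad \bigvee_{j\le i\le0}\chi^i(x)\ \vee\ \exists y\,(x<y\wedge\chi^0(y))\ \text{ if } j\le0.$$

The remaining case is symmetric. A sentence $\varphi$ is equivalent to $\varphi^0(min)$. ∎

Let $\alpha:A^*\to M$ recognize the inputs $L_1,\dots,L_k$, and put $\ell=|M|$. A position $i$ of $w$ with $\ell\le i<|w|$ is a *cut* if the factor $y$ of length $\ell$ ending at $i$ satisfies $\alpha(yz)=\alpha(y)$ for some $z\in A^+$. We fix one such $z$ for each such $y$.

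By the pigeonhole principle, any $\ell$ consecutive positions in this range contain a cut. So the cuts split $w$ as $x_1\cdots x_r$ with $1\le|x_j|\le2\ell$. Let $z_j$ be the word attached to the cut after $x_j$, and let $z_0=z_r=\varepsilon$.

Define $\mathrm{enc}(w)$ by relabeling the last position of $x_j$ with $(z_{j-1},x_j,z_j)$, and every other position with $\sharp$. This is a word over a finite alphabet $B$. Each new label is determined by a bounded window, so $\mathrm{enc}(L_j)$ is effectively regular.

Define morphisms $\beta,\theta_n:B^*\to A^*$ that erase $\sharp$ and satisfy

$$\beta(z,x,z')=x,\qquad\theta_n(z,x,z')=z^nx(z')^n.$$

Then $\beta(\mathrm{enc}(w))=w$ and $\alpha(\theta_n(\mathrm{enc}(w)))=\alpha(w)$.

The class $\mathcal G'=\{\beta^{-1}(L)\mid L\in\mathcal G\}$ is a group prevariety over $B$. Its coset separation problem reduces to that of $\mathcal G$: replace each transition labeled $b$ by a path labeled $\beta(b)$. The next lemma therefore completes the proof of Theorem 7.2.

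**Lemma 7.4.** *The set $\{L_1,\dots,L_k\}$ is $\mathcal F(<,+1,\mathbb P_{\mathcal G})$-coverable iff $\{\mathrm{enc}(L_1),\dots,\mathrm{enc}(L_k)\}$ is $\mathcal F(<,\mathbb P_{\mathcal G'})$-coverable.*

*Proof.* Each unary atom on $\mathrm{enc}(w)$ is a Boolean combination of window predicates and $\mathbb P_{\mathcal G}$-atoms on $w$. For a prefix predicate, we cancel in the group the bounded suffix read since the last cut. Both the atom and its negation thus translate to $\Sigma_1^2$ formulas, and substituting them preserves $\mathcal F$. So the preimage under $\mathrm{enc}$ of a cover for the second set is a cover for the first.

Conversely, take a cover for the first set and apply Lemma 7.3 to its sentences. Let $\gamma$ recognize all their prefix predicates. Let $n$ be a multiple of $|G|$ that exceeds all window radii. For $u=\mathrm{enc}(w)$, we interpret $\theta_n(u)$ in $u$.

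A labeled position of $\theta_n(u)$ is a position of $u$ together with a bounded offset, and the order is lexicographic. Its window is determined by the letter of $u$ and the offset, since adjacent expansions meet in a factor $z^{2n}$. The $\gamma$-value of its prefix is determined by these data and by the $\gamma\beta$-value of the prefix in $u$, since $\gamma\theta_n=\gamma\beta$. The windows at $min$ and $max$ are determined by the letters $(\varepsilon,x,z')$ and $(z,x,\varepsilon)$ that occur in $u$. We fix these letters by an outer case distinction in $\mathcal B\Sigma_1^2$.

Replacing each quantifier by a finite disjunction over offsets adds no variable and no alternation. So each member $K$ of the cover yields a language $K'\in\mathcal F(<,\mathbb P_{\mathcal G'})$ with

$$\mathrm{enc}(w)\in K'\iff\theta_n(\mathrm{enc}(w))\in K.$$

If $K$ avoids $L_j$, then $K'$ avoids $\mathrm{enc}(L_j)$. The languages $K'$, together with the complement of their union, form the required cover. ∎

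## 8. Arbitrary input classes

### 8.1. Statement

The results of [P22, PZ23] on membership hold for every prevariety. Their analogues for covering are false.

**Theorem 8.1.** *There is a prevariety $\mathcal D$ over $\{a,b\}$ with decidable covering such that $LPol(\mathcal D)$, $RPol(\mathcal D)$, $MPol(\mathcal D)$ and $UPol(\mathcal D)$ all have undecidable separation.*

### 8.2. Proof argument

Write a word as $b^{i_0}ab^{i_1}\cdots ab^{i_r}$. The numbers $i_j$ are its *gaps*, and $i_1,\dots,i_{r-1}$ are its *inner* gaps. The *index* of $i\ge1$ is the largest $m$ such that $4^m$ divides $i$. Let $I_m$ consist of the odd multiples of $4^m$, and let $I'_m=2I_m$. These two sets partition the integers of index $m$.

Let $m_0,m_1,\dots$ be a computable injective enumeration of an undecidable set. Let $q_0<q_1<\cdots$ be the odd primes. We define three families of ultimately periodic *weights*, each mapping $\mathbb N$ to a finite commutative monoid.

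- For $j\ge1$, $\delta_j$ is the indicator function of $\{j\}$, with values in $(\{0,1\},\max)$.
- For $m\ge0$, $\sigma_m$ is the indicator function of $I_m\cup I_m'$, with values in $\mathbb Z/2\mathbb Z$.
- For $t\ge0$, $\kappa_t$ takes values in $\mathbb Z/4\mathbb Z\cup\{\infty\}$, where $\infty$ is absorbing. It is $0$ outside $I_{m_t}\cup I'_{m_t}$, and is otherwise given by the following table.

| $i\bmod q_t$ | $0$ | $-1$ | other |
|---|---|---|---|
| $i\in I_{m_t}$ | $0$ | $1$ | $\infty$ |
| $i\in I'_{m_t}$ | $2$ | $3$ | $\infty$ |

The weight of a word is the sum of the weights of its inner gaps. Let $\mathcal D$ be the Boolean algebra with two kinds of generators:

- the languages $K$, $KaA^*$ and $A^*aK$, for regular $K\subseteq b^*$;
- the languages that fix the value of one weight.

Adding a letter at one end of a word can only change an outer gap or turn it into an inner one. So quotients of generators are Boolean combinations of generators, and $\mathcal D$ is a prevariety. It is closed under reversal.

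The weight $\kappa_t$ is designed so that its two rows share no finite value, while any two gaps can be made to cancel: $0+0=1+3=2+2=0$. The first property is visible to the operators. The second hides $\kappa_t$ from small covering instances.

**Lemma 8.2.** *$\mathcal D$-covering is decidable.*

*Proof.* Let $\alpha$ recognize $L_1,\dots,L_k$, and choose $n\ge1$ such that $\alpha(b^n)$ is idempotent. A gap $i$ is *short* if $1\le i<n$, and *long* if $i\ge n$. Replacing a long gap by another long gap congruent to it modulo $n$ does not change the $\alpha$-image.

Let $T=\{t\mid q_t\le n\}$, and let $\mu$ be the maximum of $n$ and the numbers $m_t$ for $t\in T$. Call two words *similar* if both lie in $b^*$ and have the same $\alpha$-image, or if both contain $a$ and agree on:

- the $\alpha$-images of their first and last maximal powers of $b$;
- the weights $\delta_j$ for $j<n$, $\sigma_m$ for $m\le\mu$, and $\kappa_t$ for $t\in T$.

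There are finitely many similarity classes. They are computable and belong to $\mathcal D$. So the input is coverable unless there are similar words $w_j\in L_j$. Suppose that such words exist. Given finitely many generators, we modify the $w_j$ so that none of these generators distinguishes them, keeping their $\alpha$-images. This shows that the input is not coverable.

If the words lie in $b^*$, replace them all by $w_1$. Otherwise, give them all the outer gaps of $w_1$. This handles the generators of the first kind. Choose $E>\mu$ such that the remaining generators involve only weights $\delta_j$, $\sigma_m$, $\kappa_t$ with $j,m,m_t<E$. We replace each long inner gap $i$, of index $m$, by a gap $i'\ge E$ congruent to $i$ modulo $n$.

- If $m>\mu$, take $i'$ divisible by $4^E$. This is possible because the largest power of $2$ dividing $n$ also divides $i$.
- If $m\le\mu$, take $i'\equiv i\pmod{4^{m+1}n}$. If $m=m_t$ with $t\in T$, also require $i'\equiv i\pmod{q_t}$.

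Afterwards the words agree on all relevant $\delta_j$ and $\sigma_m$. They also agree on the relevant $\kappa_t$ with $t\in T$ or $m_t>\mu$.

Consider a remaining $t$, so that $m_t\le\mu$ and $q_t>n$. By the Chinese remainder theorem, we may choose freely the residue modulo $q_t$ of each new gap of index $m_t$. There are three cases.

1. Some word has a short inner gap of index $m_t$. Then all the words have this gap. Its residue is neither $0$ nor $-1$, so all words have weight $\infty$.
2. There is no such gap, and the common value of $\sigma_{m_t}$ is $1$. Each word has a long inner gap of index $m_t$. We give it residue $1$, so all words have weight $\infty$.
3. There is no such gap, and the common value is $0$. In each word, we pair up the inner gaps of index $m_t$ and make each pair cancel. All words have weight $0$.

Distinct $t$ concern distinct indices, so these choices are independent. ∎

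Let $H_m=a^+\{b^i\mid i\in I_m\}a^+$ and $H'_m=a^+\{b^i\mid i\in I'_m\}a^+$.

**Lemma 8.3.** *If $m=m_t$ for some $t$, then $H_m$ and $H_m'$ are both $LPol(\mathcal D)$-separable and $RPol(\mathcal D)$-separable. Otherwise, they are not $UPol(\mathcal D)$-separable.*

*Proof.* Suppose $m=m_t$. Let $K\in\mathcal D$ consist of the words $w$ that contain $a$, satisfy $\kappa_t(w)\ne\infty$, and have a last gap $i\in I_m$ with $\kappa_t(i)=\infty$. All words of $KaA^*$ have weight $\infty$, so this product is left deterministic. The disjoint union

$$\{w\mid\kappa_t(w)\in\{0,1\}\}\ \cup\ KaA^*$$

belongs to $LPol(\mathcal D)$, contains $H_m$ and avoids $H'_m$. Reversal gives a separator in $RPol(\mathcal D)$.

Now suppose that $m$ is not enumerated, and let $\alpha$ be any $UPol(\mathcal D)$-morphism. The languages of $\mathcal D$ recognized by $\alpha$ involve finitely many generators. Choose $i\in I_m$ and $i'\in I'_m$ larger than every $j$ such that $\delta_j$ is involved. Let $e\in a^+$ have an idempotent image, and put $u=eb^ie$ and $u'=eb^{i'}e$.

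None of these generators distinguishes $e$ from $uu$, or $u$ from $u'$. By (1) for the first pair, $\alpha(e)=\alpha(u)^2$. Hence $\alpha(u)^\omega=\alpha(e)$ and $\alpha(u)^{\omega+1}=\alpha(u)$. By (1) for the second pair,

$$\alpha(u)=\alpha(e)\alpha(u')\alpha(e)=\alpha(u').$$

Since $u\in H_m$ and $u'\in H'_m$, the morphism $\alpha$ recognizes no separator. ∎

Each of the four classes contains $LPol(\mathcal D)$ or $RPol(\mathcal D)$ and is contained in $UPol(\mathcal D)$. By Lemma 8.3, a separation algorithm for any of them would decide $\{m_t\mid t\ge0\}$. Together with Lemma 8.2, this proves Theorem 8.1. ∎

## 9. Conclusion

For two-variable logic with group predicates, a membership algorithm for the first level without successor suffices to decide covering for all levels and for the full logic. This condition is also necessary. The underlying preservation theorem does not extend to all prevarieties.

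Several questions remain. We made no attempt to optimize complexity, and the size of an adequate group depends on $\mathcal G$. The class of Theorem 8.1 is a prevariety over a fixed alphabet, as in [P22]; we do not know whether a counterexample exists among varieties, which are also closed under inverse morphisms. Finally, we have not addressed Place's question about membership for the join $LPol(\mathcal C)\vee RPol(\mathcal C)$.
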